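\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wopt}{w_{\rm opt}}
\newcommand{\sn}[1]{\|#1\|_\infty}

\title{Sharp Widths for Adaptive Confidence Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genovese and Wasserman showed that a confidence band can adapt to a linear
subspace if it may cover a surrogate of the regression function, and they
bounded its width from below. We determine the optimal width up to constants,
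for every subspace, every sample size and all tuning parameters outside an
arbitrarily narrow critical window. In several regimes we also find the exact
asymptotic constant. The width jumps at the $\chi^2$ detection boundary. Below
the boundary it is of order $\sqrt{\log n}$, while the earlier lower bound can
be as small as $n^{-1/4}$. Over a chain of subspaces, one band is optimal at
every level with no penalty for the number of levels. The same tools give the
exact limit of adaptation over H\"older balls of exponent at most one: at smooth
functions, the best uniformly valid band is as wide as the minimax band at half
the noise level.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose we observe
\[
Y=f+\sigma Z,\qquad Z\sim N(0,I_n),
\]
where $f=(f(x_1),\dots,f(x_n))$ holds the values of an unknown regression
function and $\sigma$ is known. A band $B=(L,U)$ is the set of vectors $g$ with
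$L\le g\le U$, and its width is $W=\sn{U-L}$. It has \emph{uniform coverage}
over a class $\cH$ if $\P_f\{f\in B\}\ge1-\alpha$ for all $f\in\cH$.

One would like such a band to become narrow when $f$ happens to be simple.
Low (1997) and Genovese and Wasserman (2008), cited below as GW, showed that at
the level of rates it cannot. A few spikes can be added to a simple function
without being noticed, and the band must leave room for them. GW therefore
weakened the notion of coverage and asked how narrow a band can then be. Their
main theorem is a lower bound, which their procedure matches up to a logarithmic
factor for suitable tuning parameters. In this paper we find the optimal width
itself.

\subsection{Surrogates}

Let $\cF\subset\R^n$ be a subspace of dimension $d\ge1$ with orthogonal projector
$\Pi$, and write $\|v\|^2=n^{-1}\sum_iv_i^2$. Given
$\epsilon_2,\epsilon_\infty>0$, GW define the surrogate
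\[
f^\star=\begin{cases}
\Pi f&\text{if }\|f-\Pi f\|\le\epsilon_2\text{ and }\sn{f-\Pi f}>\epsilon_\infty,\\
f&\text{otherwise,}
\end{cases}
\]
and the surrogate set $F^\star(f)=\{f,f^\star\}$. A band has \emph{surrogate
coverage} if
\begin{equation}\label{eq:cov}
\inf_{f\in\R^n}\P_f\{F^\star(f)\cap B\neq\emptyset\}\ge1-\alpha .
\end{equation}
Our object of study is $\wopt$, the infimum of all $w$ for which some band
satisfies both \eqref{eq:cov} and
\begin{equation}\label{eq:width}
\inf_{f\in\cF}\P_f\{W\le w\}\ge1-\gamma .
\end{equation}
Let $\Omega^2=\max_i\Pi_{ii}$. With $\sigma=1$, and apart from constants, the
lower bound of GW is the largest of $\Omega$, of
$\min\{\sqrt n\,\epsilon_2,\epsilon_\infty,1\}$, and of a term
$(n-d)^{1/4}n^{-1/2}$ that is present only when $\epsilon_2$ is small. In
particular, it is always $O(1)$.

\subsection{Summary of Results}

Put $G=\E\sn{\Pi Z}$ and $b_n=\sqrt{2\log n}$, and let $z_p$ be the upper
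$p$-quantile of the standard Normal. Define
\begin{equation}\label{eq:a}
\lambda=\frac{\epsilon_2^2}{\sigma^2}\sqrt{\frac n2},\qquad
\lambda_*=z_\alpha+z_\gamma,\qquad
a=\begin{cases}
\min\{\epsilon_\infty,\ \sigma b_n/2\}&\text{if }\lambda>\lambda_*,\\
\sigma b_n/2&\text{if }\lambda<\lambda_*.
\end{cases}
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that if $\lambda$ stays away from
$\lambda_*$ then
\[
\wopt\asymp\sigma G+a
\]
uniformly over all $n$, $\cF$, $\epsilon_2$ and $\epsilon_\infty$. It also gives
conditions under which $\wopt\sim2(\sigma G+a)$. The first term is the cost of
estimating a vector known to lie in $\cF$. The second is the height of the spikes
that must be covered in both directions at once.

The gain over the earlier bound can be polynomial. If $\cF$ consists of the
constant vectors, $\sigma=1$, $\epsilon_\infty=n^{-1/2}$ and $\lambda$ is fixed
below $\lambda_*$, that bound is $O(n^{-1/4})$, whereas
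$\wopt\sim\sqrt{2\log n}$.

Theorems~\ref{thm:nestlow} and~\ref{thm:nestup} treat nested subspaces. A single
nonrandomized band attains the optimal order at all levels, without dividing
$\alpha$ among them.

Section~\ref{sec:non} concerns ordinary coverage. At any chosen point, a band
with uniform coverage over $\R^n$ can be half as wide as the Bonferroni band, and
no narrower. Over a H\"older ball of exponent $\beta\le1$, the corresponding
factor at smooth functions is $2^{-2\beta/(2\beta+1)}$. Proofs are collected in
Section~\ref{sec:proofs}.

\subsection{Related Work}

The formulation, and the idea of choosing the band by a $\chi^2$ pretest, are due
to GW. Baraud (2004) used such pretests for confidence balls, and the link between
adaptive confidence sets and testing is central to his work and to Hoffmann and
Nickl (2011). We know of no later improvement of the GW bound.

Most later work on bands restores adaptation by removing functions from the model;
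see Gin\'e and Nickl (2010), Hoffmann and Nickl (2011), Bull (2012), Chernozhukov,
Chetverikov and Kato (2014) and Patschkowski and Rohde (2019). Cai, Low and Ma
(2014) instead let the band miss a small set of points. These papers establish
rates. Armstrong (2021) also identifies how the width depends on the
self-similarity constant, up to an unspecified factor.

For intervals at a single point, Cai and Low (2004) and Armstrong and Koles\'ar
(2018) give precise limits on adaptation. Exact sup-norm constants were found by
Korostelev (1993) for estimation and by Lepski and Tsybakov (2000) for testing,
and we use Korostelev's kernel. The closest result for bands is that of D\"umbgen
(2003), who obtains explicit constants under shape restrictions. For smooth
functions, his upper and lower bounds on the sup-distance from $f$ to the edges
of the band differ by a constant factor. To our knowledge, the constants in
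Section~\ref{sec:non} are new.

Our sparse priors, and the second moment calculation for them, come from detection
theory (Ingster and Suslina 2003; Donoho and Jin 2004). The added ingredient is a
bound on the posterior mass of any narrow band. Lemma~\ref{lem:reflect} combines
symmetry with Gaussian concentration, as do the confidence regions of Arlot,
Blanchard and Roquain (2010), but it uses the symmetry to move the center of the
band. Lemma~\ref{lem:peaks} is a simple relative of the multiple peaks theorems of
Ding, Eldan and Zhai (2015).

\subsection{Notation}

Throughout, $n\ge2$, and $\alpha,\gamma>0$ are fixed with $\alpha+\gamma<1$. We
write $|v|$ for the Euclidean norm, so $\|v\|=|v|/\sqrt n$, and $\Pi^\perp=I-\Pi$.
The standard Normal distribution function and density are $\Phi$ and $\phi$, and
$Z'$ is an independent copy of $Z$. We write $\chi^2_k(\mu)$ for a $\chi^2$
variable with $k$ degrees of freedom and noncentrality $\mu$, and $\chi^2_{p,k}$
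for the upper $p$-quantile of the central distribution.

Limits are taken along arbitrary sequences of problems with $n\to\infty$, and
$x_n\sim y_n$ means $x_n/y_n\to1$. Positive constants $c,C$ may change from line
to line. All lower bounds apply to randomized bands. The bands we construct are
not randomized.

\section{Nonadaptivity of Bands}\label{sec:non}

We start with two lemmas that are used throughout the paper. The first rules out
narrow bands by hiding spikes of both signs.

\begin{lemma}[Two-Sided Spikes]\label{lem:spike}
Fix $\delta\in(0,1)$. Let $0<t\le(1-\delta)\sqrt{(\log k)/2}$ and
$p=(\log k)/(k\Phi(-t))$. Let $\xi_1,\dots,\xi_k$ be independent, equal to
$\pm1$ with probability $p/2$ each and to $0$ otherwise. Let $X=t\xi+Z$ with
$Z\sim N(0,I_k)$ independent of $\xi$. For large $k$, uniformly in $t$:
\begin{enumerate}
\item[(a)] $p\le k^{-3/4}$;
\item[(b)] the total variation distance between the law of $X$ and $N(0,I_k)$ is $o(1)$;
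\item[(c)] for any possibly randomized intervals $I_1,\dots,I_k$ computed from $X$,
\[
\P\{t\xi_i\in I_i\text{ and }{\rm length}(I_i)<2t\text{ for all }i\}\le1/k .
\]
\end{enumerate}
\end{lemma}

The second lemma produces matching bands. Think of $AY$ as a rough estimator and
of $\tilde AY$ as a smooth one. The band is centered halfway between them.

\begin{lemma}[Reflection]\label{lem:reflect}
Let $A$ and $\tilde A$ be $k\times n$ matrices. Let $r$ be the largest Euclidean
norm of a row of $A-\tilde A$, and let $q$ satisfy
$\P\{\sn{\tilde AZ}>q\}\le\alpha/2$. For every $f\in\R^n$, with probability at
least $1-\alpha$,
\begin{equation}\label{eq:reflect}
\sn{Af-\tfrac12(A+\tilde A)Y}\le\tfrac12\sn{(A-\tilde A)Y}+\sigma(rz_{\alpha/2}+q).
\end{equation}
\end{lemma}

The Bonferroni band has width $(2+o(1))\sigma b_n$. Exactly half of this can be
saved.

\begin{theorem}\label{thm:rn}
Let $f_0\in\R^n$. Any band with uniform coverage over $\R^n$ and
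$\P_{f_0}\{W\le w\}\ge1-\gamma$ has $w\ge(1-o(1))\sigma b_n$. The band
\[
\tfrac12(Y+f_0)\pm\bigl(\tfrac12\sn{Y-f_0}+\sigma z_{\alpha/2}\bigr)
\]
has uniform coverage over $\R^n$ and attains this bound.
\end{theorem}

Now take $x_i=i/n$. Let $\cH(\beta,\Lambda)$ be the set of evaluation vectors of
functions with $|f(x)-f(y)|\le\Lambda|x-y|^\beta$ on $[0,1]$, and put
\[
r_n(\sigma)=\Lambda^{1/(2\beta+1)}
\left(\frac{(\beta+1)\sigma^2\log n}{2\beta^2n}\right)^{\beta/(2\beta+1)}.
\]
For $\beta\le1$ this is the asymptotic minimax sup-norm error (Korostelev 1993),
so $2r_n(\sigma)$ is the benchmark for bands of fixed width.

\begin{theorem}[H\"older Balls]\label{thm:holder}
Fix $0<\beta\le1$ and $\Lambda,\sigma>0$.
\begin{enumerate}
\item[(a)] Let $f_0\in\cH(\beta',\Lambda')$, where $\beta'>\beta$ and
$\Lambda'<\Lambda$ are fixed. Any band with uniform coverage over
$\cH(\beta,\Lambda)$ and $\P_{f_0}\{W\le w\}\ge1-\gamma$ has
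$w\ge(2-o(1))\,r_n(\sigma/2)$.
\item[(b)] There is a band with uniform coverage over $\cH(\beta,\Lambda)$ such
that, for every $\beta'>\beta$ and $\Lambda'<\infty$, we have
$W\le(2+o_P(1))\,r_n(\sigma/2)$ uniformly over $\cH(\beta',\Lambda')$.
\end{enumerate}
\end{theorem}

Since $r_n(\sigma/2)\sim r_{4n}(\sigma)$, a data-dependent width is worth exactly
a fourfold increase in sample size. For Lipschitz balls, where the smoother
classes above consist of the constants, the width shrinks by the factor
$2^{-2/3}\approx0.63$. For this case GW showed that fixed widths are optimal up to
logarithmic factors.

\section{Adaptive Bands}

\subsection{Preliminaries}

Let $q_p$ be the upper $p$-quantile of $\sn{\Pi Z}$. It is easily computed by
simulation.

\begin{lemma}\label{lem:G}
For $0<p<1$ there are constants $c_p,C_p>0$, and there is a universal $c>0$, such
that
\[
\Omega\le\sqrt{\pi/2}\,G,\qquad |q_p-G|\le C_p\Omega,\qquad q_p\ge c_pG,\qquad
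G\ge c\sqrt{\frac{d\log(d+1)}{n}} .
\]
\end{lemma}

If $f$ were known to lie in $\cF$, we could use the band $\Pi Y\pm\sigma q_\alpha$.
By the proof of Theorem~\ref{thm:low}(i) below, no width below
$2\sigma q_{\alpha+\gamma}$ would be possible. The \emph{oracle width} is thus
$2\sigma(G+O(\Omega))$.

\subsection{Single Subspace}

Recall $\lambda$, $\lambda_*$ and $a$ from \eqref{eq:a}.

\begin{theorem}[Optimal Surrogate Confidence Band Width]\label{thm:main}
Fix $\eta>0$ and suppose that $|\lambda-\lambda_*|\ge\eta$. The constants below
depend only on $\alpha$, $\gamma$ and $\eta$.
\begin{enumerate}
\item[(a)] For all $n\ge2$, all subspaces $\cF\ne\{0\}$ and all such
$\epsilon_2,\epsilon_\infty$,
\[
c\,(\sigma G+a)\le\wopt\le C\,(\sigma G+a).
\]
\item[(b)] If $d=o(n)$, then
\[
2\max\bigl\{\sigma(G-C\Omega),\ (1-o(1))a\bigr\}\le\wopt\le
2\sigma(G+C\Omega)+(2+o(1))a .
\]
\item[(c)] If $d=o(n)$, then $\wopt\sim2(\sigma G+a)$ under any one of the
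following conditions:
\[
\sigma G=o(a);\qquad \sigma\Omega+a=o(\sigma G);\qquad
\Omega=o(G)\text{ and }G=o(n^{-1/4}).
\]
\end{enumerate}
\end{theorem}

The condition $d=o(n)$ costs little. If $d$ is of order $n$, then $G$ is of order
$b_n$ by Lemma~\ref{lem:G}, and even the oracle is within a constant factor of
the Bonferroni band. Part (a) gives at once the following description of the
surrogates that allow adaptation.

\begin{corollary}[Optimality]
Suppose that $G=o(b_n)$ and $|\lambda-\lambda_*|\ge\eta$. Then $\wopt$ has the
order of the oracle width if and only if $\lambda>\lambda_*$ for all large $n$
and $\epsilon_\infty=O(\sigma G)$.
\end{corollary}

\begin{example}
Let $\cF$ consist of the vectors that are constant on each of $d$ blocks of equal
size, with $d\to\infty$ and $d\log d=o(\sqrt n)$. Then $\Omega=\sqrt{d/n}$ and
$G\sim\sqrt{2d\log d/n}$. For every $\epsilon_\infty$,
\[
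\wopt\sim\begin{cases}
2\sigma\sqrt{2d\log d/n}+\min\{2\epsilon_\infty,\ \sigma\sqrt{2\log n}\}
&\text{if }\lambda\ge\lambda_*+\eta,\\
\sigma\sqrt{2\log n}&\text{if }\lambda\le\lambda_*-\eta.
\end{cases}
\]
\end{example}

\begin{remark}
Take $\sigma=1$. In the arXiv version of GW, the term $(n-d)^{1/4}n^{-1/2}$ is
asserted for $\epsilon_2<2\kappa(n-d)^{1/4}n^{-1/2}$, where
$\kappa^4=2\log(1+4(1-\gamma-2\alpha)^2)$. Their testing lemma gives $\kappa$ in
place of $2\kappa$, and the extra factor cannot be kept. For $\alpha=\gamma=0.05$
we have $2\kappa\approx2.57$, while $\lambda=\lambda_*$ corresponds to
$n^{1/4}\epsilon_2\approx2.16$. Between these values, Theorem~\ref{thm:main} gives
$\wopt\asymp n^{-1/2}$ for the constant vectors with $\epsilon_\infty=n^{-1/2}$.
\end{remark}

Theorem~\ref{thm:main} follows from the next two results.

\subsubsection{Lower Bounds}

\begin{theorem}\label{thm:low}
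Suppose that a band satisfies \eqref{eq:cov} and \eqref{eq:width}.
\begin{enumerate}
\item[(i)] For every $n$, $w\ge2\sigma q_{\alpha+\gamma}$.
\item[(ii)] If $d=o(n)$, then $w\ge(1-o(1))\min\{2\epsilon_\infty,\sigma b_n\}$.
\item[(iii)] If $d=o(n)$ and $\lambda\le\lambda_*-\eta$ for a fixed $\eta>0$, then
$w\ge(1-o(1))\sigma b_n$.
\item[(iv)] If $\Omega=o(G)$, $G=o(n^{-1/4})$ and $\epsilon_\infty=O(\sigma G)$, then
$w\ge(2-o(1))(\sigma G+\epsilon_\infty)$.
\end{enumerate}
\end{theorem}

The reason for (iii) is as follows. A small dense perturbation moves $f$ more than
$\epsilon_2$ away from $\cF$, so that $f^\star=f$, but it cannot be detected with
the required power. Tall spikes can be added to this perturbation, and the band
must then cover them.

\subsubsection{Achievability}

We use two bands. The \emph{reflection band} is
\[
\tfrac12(Y+\Pi Y)\pm\bigl(\tfrac12\sn{\Pi^\perp Y}+\sigma z_{\alpha/2}+\sigma q_{\alpha/2}\bigr).
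\]
The \emph{pretest band} is that of GW with different critical values. For $d<n$
and $0<\delta\le\alpha/2$, it equals $\Pi Y\pm(\sigma q_\delta+\epsilon_\infty)$
if $|\Pi^\perp Y|^2\le\sigma^2\chi^2_{\gamma,n-d}$, and
$Y\pm\sigma z_{\delta/2n}$ otherwise.

\begin{theorem}\label{thm:up}
\begin{enumerate}
\item[(i)] The reflection band has uniform coverage over $\R^n$ and satisfies
\eqref{eq:width} with $w=\sigma(z_{\gamma/2n}+2z_{\alpha/2}+2q_{\alpha/2})$.
\item[(ii)] If
\begin{equation}\label{eq:power}
\P\{\chi^2_{n-d}(n\epsilon_2^2/\sigma^2)\le\chi^2_{\gamma,n-d}\}\le\alpha-\delta,
\end{equation}
then the pretest band satisfies \eqref{eq:cov} and \eqref{eq:width} with
$w=2(\sigma q_\delta+\epsilon_\infty)$. If $d=o(n)$ and
$\lambda\ge\lambda_*+\eta$, then \eqref{eq:power} holds for large $n$ with
$\delta=\{\alpha-\Phi(-z_\alpha-\eta)\}/2$.
\end{enumerate}
\end{theorem}

In particular, below the boundary the optimal order is attained by a band that
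makes no use of the surrogate.

\subsection{Nested Subspaces}

Let $\{0\}\ne\cF_1\subsetneq\dots\subsetneq\cF_m\subsetneq\cF_{m+1}=\R^n$. Write
$d_j,\Pi_j,G_j,\Omega_j,q_{j,p}$ for the quantities attached to $\cF_j$. Following
GW, the surrogate set in \eqref{eq:cov} is now
\[
F^\star(f)=\{f\}\cup\bigl\{\Pi_jf:\ j\le m,\ \|\Pi_j^\perp f\|\le\epsilon_{2,j},\
\sn{\Pi_j^\perp f}>\epsilon_{\infty,j}\bigr\}.
\]
We assume that $0<\epsilon_{\infty,1}\le\dots\le\epsilon_{\infty,m}$.

\subsubsection{Lower Bounds}

\begin{theorem}\label{thm:nestlow}
If a band satisfies \eqref{eq:cov} and
$\inf_{f\in\cF_j}\P_f\{W\le w\}\ge1-\gamma$ for some $j\le m$, then
\[
w\ge\max\bigl\{2\sigma q_{j,\alpha+\gamma},\ c\min(\epsilon_{\infty,j},\sigma b_n)\bigr\},
\]
where $c$ depends only on $\alpha$ and $\gamma$.
\end{theorem}

\subsubsection{Achievability}

Let $H_j=\sigma q_{j,\alpha/3}+\epsilon_{\infty,j}$ for $j\le m$, and
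$H_{m+1}=\sigma q_{m+1,\alpha/3}$. Before running the procedure, discard the levels
with $H_j>H_{m+1}$ and renumber. Choose $K>0$ with
$8K^{-2}+2e^{-K/8}\le\min\{\alpha/3,\gamma\}$, and put
\[
u=K\sqrt n,\qquad S_j=\sigma^{-2}|\Pi_j^\perp Y|^2-(n-d_j),\qquad
\nu=\max\{j\le m:\ S_j>u\},
\]
with $\nu=0$ if the set is empty. Define
\begin{equation}\label{eq:nestband}
\hat J=\begin{cases}\nu&\text{if }\nu\ge1\text{ and }S_\nu\le7u,\\
\nu+1&\text{otherwise,}\end{cases}
\qquad B=\Pi_{\hat J}Y\pm H_{\hat J}.
\end{equation}
The rule keeps a level that is only mildly rejected. This is what removes the cost
of selection. In the first case of \eqref{eq:nestband}, the choice of level is
independent of the estimation error at that level. In the second case, the chosen
level equals a nonrandom index outside an event of small probability.

\begin{theorem}\label{thm:nestup}
Suppose that $\epsilon_{2,j}^2\ge16K\sigma^2/\sqrt n$ for all $j$. Then the band
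\eqref{eq:nestband} satisfies \eqref{eq:cov}, and at every level $j$ of the
original chain,
\[
\inf_{f\in\cF_j}\P_f\bigl\{W\le2\min(H_j,H_{m+1})\bigr\}\ge1-\gamma .
\]
This width is within a factor $C(\alpha,\gamma)$ of the bound in
Theorem~\ref{thm:nestlow}, whatever the value of $m$. The factor tends to one along
levels with $\sigma\Omega_j+\epsilon_{\infty,j}=o(\sigma G_j)$.
\end{theorem}

GW recommend taking $\epsilon_{\infty,j}$ proportional to $\sigma\Omega_j$. With
that choice, the band attains the oracle width, constant included, whenever
$\Omega_j=o(G_j)$.

\section{Proofs}\label{sec:proofs}

We use three standard facts; see Anderson (1955) and Ledoux and Talagrand (1991,
Chapters 1 and 3).
\begin{itemize}
\item \emph{Concentration.} If $g$ is $r$-Lipschitz and $x\ge0$, then $g(Z)$
exceeds its median by more than $rx$ with probability at most $1-\Phi(x)$. It
exceeds its mean by more than $rx$ with probability at most $e^{-x^2/2}$.
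\item \emph{Anderson's inequality.} If $X$ is a centered Gaussian vector and
$\mathcal C$ is closed, convex and symmetric, then
$\P\{X+v\in\mathcal C\}\le\P\{X\in\mathcal C\}$ for every $v$.
\item \emph{Sudakov's inequality.} If $v_1,\dots,v_k$ are at mutual Euclidean
distance at least $s$, then $\E\max_lv_l^TZ\ge cs\sqrt{\log k}$.
\end{itemize}
By scaling we take $\sigma=1$, except in the proofs of Lemma~\ref{lem:reflect} and
Theorem~\ref{thm:holder}. The lower bounds place a prior on $f$, and $\P$ then
refers to the joint law. Several of them rest on the following observation: if
$\P\{f\in B\}\ge1-\alpha-o(1)$ and $\P\{W\le w\}\ge1-\gamma-o(1)$, then
\begin{equation}\label{eq:key}
\P\{f\in B,\ W\le w\}\ge1-\alpha-\gamma-o(1),
\end{equation}
which is bounded away from zero.

\begin{proof}[Proof of Lemma~\ref{lem:spike}]
Since $\Phi(-t)\ge ce^{-t^2/2}/(1+t)$, we have
\[
p\le C(\log k)^{3/2}e^{t^2/2}/k\le C(\log k)^{3/2}k^{-1+(1-\delta)^2/4},
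\]
which gives (a). The likelihood ratio of one coordinate against $N(0,1)$ is
$1-p+pe^{-t^2/2}\cosh(tx)$. Hence the $\chi^2$ divergence of the law of $X$ from
$N(0,I_k)$ is
\begin{equation}\label{eq:chi}
\{1+p^2(\cosh t^2-1)\}^k-1 .
\end{equation}
This tends to zero because $kp^2e^{t^2}\le C(\log k)^3k^{(1-\delta)^2-1}$, and (b)
follows.

For (c), condition on any auxiliary randomness, and let $\varphi$ be the density
of $X_1$. An interval shorter than $2t$ omits $t$ or $-t$. Summing the joint
density of $(\xi,X)$ over the values of $\xi$ that are covered, we bound the
probability by
\[
\int\prod_{i=1}^k\Bigl[\varphi(x_i)-\frac p2\min\{\phi(x_i-t),\phi(x_i+t)\}\Bigr]dx
=(1-p\Phi(-t))^k\le\frac1k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reflect}]
Let $\Gamma=A-\tilde A$. The function
\[
g(z)=\sn{\Gamma(f-\sigma z)}-\sn{\Gamma(f+\sigma z)}
\]
is $2\sigma r$-Lipschitz. It is also odd, so zero is a median of $g(Z)$. By
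concentration, with probability at least $1-\alpha/2$,
\[
\sn{\Gamma(f-\sigma Z)}\le\sn{\Gamma Y}+2\sigma rz_{\alpha/2}.
\]
The result follows from the identity
$Af-\frac12(A+\tilde A)Y=\frac12\Gamma(f-\sigma Z)-\sigma\tilde AZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rn}]
By translation we may take $f_0=0$. Let $f=t\xi$ as in Lemma~\ref{lem:spike}, with
$k=n$ and $t=(1-\delta)b_n/2$. Part (b) of that lemma gives \eqref{eq:key}, and
then part (c) forces $w\ge2t$ for large $n$. For the upper bound, use
Lemma~\ref{lem:reflect} with $A=I$ and $\tilde A=0$. At $f=0$ the width is
$\sn Z+2z_{\alpha/2}\le(1+o_P(1))b_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\psi(s)=(1-|s|^\beta)_+$, $\psi_1=\int\psi$ and
$\psi_2=\int\psi^2=4\beta^2/\{(\beta+1)(2\beta+1)\}$. Define $h$ by
$\Lambda h^\beta=r_n(\sigma/2)$. Then $nh\to\infty$ and
\begin{equation}\label{eq:h}
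n\Lambda^2h^{2\beta+1}\psi_2=\frac{\sigma^2\log n}{2(2\beta+1)}\sim\frac{\sigma^2}2\log\frac1h .
\end{equation}

\emph{Part (a).} Fix $\delta\in(0,1/2)$. Choose $k\asymp1/h$ design points
$y_l\in[h,1-h]$ at mutual distance at least $(2+2^{1/\beta})h$, and let
\[
g_l(x)=(1-2\delta)\Lambda h^\beta\psi((x-y_l)/h).
\]
Each $g_l$ has $\beta$-H\"older constant $(1-2\delta)\Lambda$. So does
$\sum_l\xi_lg_l$ for any $\xi\in\{0,\pm1\}^k$, because distinct supports are at
least $2^{1/\beta}h$ apart.

Put $f=f_0+\sum_l\xi_lg_l$, and choose $\zeta>0$ with
$\Lambda'\zeta^{\beta'-\beta}\le2\delta\Lambda$. For $|x-y|\le\zeta$ this gives
$|f(x)-f(y)|\le\Lambda|x-y|^\beta$. For $|x-y|>\zeta$ and large $n$,
\[
|f(x)-f(y)|\le\Lambda'|x-y|^\beta+2\Lambda h^\beta\le\Lambda|x-y|^\beta .
\]
Thus $f\in\cH(\beta,\Lambda)$.

The evaluation vectors $g_l$ are orthogonal and have a common Euclidean norm
$\sigma t$. By \eqref{eq:h}, $t^2\sim(1-2\delta)^2(\log k)/2$. Draw $\xi$ as in
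Lemma~\ref{lem:spike}. The variables $X_l=g_l^T(Y-f_0)/(\sigma|g_l|)$ have the law
described there. The component of $Y-f_0$ orthogonal to all the $g_l$ is
independent of $(\xi,X)$ and acts as auxiliary randomness. Hence \eqref{eq:key}
holds. After subtracting $f_0(y_l)$ and multiplying by $t/g_l(y_l)$, the band at
$y_l$ is an interval for $t\xi_l$. Lemma~\ref{lem:spike}(c) now forces
$w\ge2(1-2\delta)\Lambda h^\beta$ for large $n$.

\emph{Part (b).} Take $n$ large, $k=\lceil(\log n)/h\rceil$ and $y_l=l/k$ for
$1\le l\le k$. Let row $l$ of $A$ be proportional to $(\psi((x_i-y_l)/h))_i$ and
sum to one. Define $\tilde A$ in the same way with bandwidth $h\log n$. Put
\[
\Delta=\Lambda\max_l\sum_iA_{li}|x_i-y_l|^\beta+\Lambda k^{-\beta}.
\]
At $x_i$, choose $l$ with $|x_i-y_l|\le1/k$. Center the band at the $l$th
coordinate of $\frac12(A+\tilde A)Y$, and let its half-width be $\Delta$ plus the
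right side of \eqref{eq:reflect}, with the smallest admissible $q$. For
$f\in\cH(\beta,\Lambda)$ we have $|f(x_i)-(Af)_l|\le\Delta$, so
Lemma~\ref{lem:reflect} gives uniform coverage.

It remains to bound the width. The mean of $|s|^\beta$ under the density
proportional to $\psi$ is $1-\psi_2/\psi_1$. Truncating one half of the support, as
happens near the ends of $[0,1]$, can only lower this mean. Riemann approximation
therefore gives
\[
\Delta\le\Lambda h^\beta(1-\psi_2/\psi_1+o(1)).
\]
Let $v=\sqrt{\psi_2/(nh)}/\psi_1$. The rows of $A$ with $y_l\in[h,1-h]$ have norm
$(1+o(1))v$, and the other $O(\log n)$ rows have norm $O(v)$. The rows of $\tilde A$
have norm $O(v/\sqrt{\log n})$. By the union bound,
\[
\sn{(A-\tilde A)Z}\le(1+o_P(1))\,v\sqrt{2\log(1/h)},\qquad rz_{\alpha/2}+q=O(v).
\]
By \eqref{eq:h}, $\frac12\sigma v\sqrt{2\log(1/h)}\sim\Lambda h^\beta\psi_2/\psi_1$,
and in particular $v=o(h^\beta)$. Finally, for $f\in\cH(\beta',\Lambda')$,
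\[
\sn{(A-\tilde A)f}\le2\Lambda'(h\log n)^{\beta'}=o(h^\beta).
\]
Adding these terms, the half-width is at most $(1+o_P(1))\Lambda h^\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Some coordinate of $\Pi Z$ is $N(0,\Omega^2)$. This gives $G\ge\sqrt{2/\pi}\,\Omega$
and $1-p\le\P\{\Omega|Z_1|\le q_p\}\le q_p/\Omega$. The map $z\mapsto\sn{\Pi z}$ is
$\Omega$-Lipschitz, so concentration gives $|q_p-G|\le C_p\Omega$. Hence
$G\le q_p\{1+C_p/(1-p)\}$.

For the last bound we select vectors greedily, as in the Dvoretzky--Rogers lemma.
Suppose $\Pi e_{i_1},\dots,\Pi e_{i_{l-1}}$ have been chosen, where the $e_i$ are
the standard basis vectors. The projector onto their orthogonal complement in $\cF$
has trace $d-l+1$. So some $\Pi e_{i_l}$ is at distance at least $\sqrt{(d-l+1)/n}$
from their span. After $\lceil d/2\rceil$ steps, the chosen vectors and $0$ are at
mutual distance at least $\sqrt{d/(2n)}$. Apply Sudakov's inequality.
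\end{proof}

The lower bounds of Section 3 need three more lemmas.

\begin{lemma}\label{lem:post}
Let $\theta=R\,\Pi Z'$ and $Y=\theta+Z$. For any norm $N$, any possibly randomized
estimator $\hat f$ and any $x\ge0$,
\[
\P\{N(\theta-\hat f)\le x\}\le\P\{N(\Pi Z)\le x\sqrt{1+R^{-2}}\}.
\]
\end{lemma}

\begin{proof}
Given $Y$, the vector $\theta$ is Gaussian with covariance $(1+R^{-2})^{-1}\Pi$.
Apply Anderson's inequality conditionally.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $I\subset\{1,\dots,n\}$. Let $\xi_i$, $i\in I$, be independent, equal to $\pm1$
with probability $p/2$ each and to $0$ otherwise, where $p\le2n^{-3/4}$. Set
$\xi_i=0$ for $i\notin I$. Suppose that $|v|\le1$, that $M\ge n^{-1/8}$, and that
$|v_i|\le M$ for $i\in I$. Then $\P\{|v^T\xi|>12M\}\le3n^{-3}$ for all $n$ larger
than a universal constant.
\end{lemma}

\begin{proof}
Let $s=(\log n)/(4M)$. Since $(\cosh x-1)/x^2$ increases with $|x|$,
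\[
\log\E e^{sv^T\xi}\le p\sum_{i\in I}(\cosh(sv_i)-1)\le pM^{-2}\cosh(sM)\le p\sqrt n\le2n^{-1/4}.
\]
As $e^{-12sM}=n^{-3}$, the claim follows from Markov's inequality and symmetry.
\end{proof}

\begin{lemma}\label{lem:peaks}
Suppose that $\Omega=o(G)$, and fix $\ell\ge1$ and $\delta\in(0,1)$. With
probability tending to one, at least $\ell$ coordinates of $\Pi Z$ exceed
$(1-\delta)G$ in absolute value.
\end{lemma}

\begin{proof}
Let $X=\Pi Z$, $X'=\Pi Z'$, $s=\delta/2$ and $X''=\sqrt{1-s^2}\,X+sX'$. These
vectors have the same law, and by concentration each has sup-norm $(1+o_P(1))G$.
Let $I=\{i:|X_i|>(1-\delta)G\}$. Then
\[
\max_{i\notin I}|X_i''|\le(1-\delta/2+o_P(1))G .
\]
On the event that $I$ has fewer than $\ell$ elements,
$\E(\max_{i\in I}|X'_i|\mid X)\le\ell\Omega=o(G)$, and therefore
\[
\max_{i\in I}|X''_i|\le(\sqrt{1-s^2}+o_P(1))G .
\]
Since $\sn{X''}=(1+o_P(1))G$, that event has probability tending to zero.
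\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
In parts (ii)--(iv), $\delta\in(0,1/2)$ is fixed and arbitrarily small.

\emph{Part (i).} Let $f=R\,\Pi Z'$. Then $f\in\cF$ and $f^\star=f$. With probability
at least $1-\alpha-\gamma$, the midpoint of the band is within $w/2$ of $f$ in
sup-norm. Applying Lemma~\ref{lem:post} and letting $R\to\infty$ gives
$\P\{\sn{\Pi Z}\le w/2\}\ge1-\alpha-\gamma$.

\emph{Part (ii).} Let $I=\{i:\Pi_{ii}\le2d/n\}$. Since $\Pi$ has trace $d$, the set
$I$ has $k\ge n/2$ elements. Put $t=(1-2\delta)\min\{\epsilon_\infty,b_n/2\}$. Let
$f=t\xi$, with $\xi$ drawn as in Lemma~\ref{lem:spike} on $I$ and zero elsewhere.

For $i\in I$ and any $l$, we have $|\Pi_{li}|\le\sqrt{\Pi_{ii}}\le M$, where
$M=\max\{\sqrt{2d/n},n^{-1/8}\}\to0$. By Lemma~\ref{lem:sparse} applied to the rows
of $\Pi$, with probability tending to one,
\[
\sn{\Pi^\perp f}\le t(1+12M)\le\epsilon_\infty ,
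\]
and then $f^\star=f$. Thus $\P\{f\in B\}\ge1-\alpha-o(1)$. Since $0\in\cF$,
Lemma~\ref{lem:spike}(b) gives $\P\{W\le w\}\ge1-\gamma-o(1)$. So \eqref{eq:key}
holds, and Lemma~\ref{lem:spike}(c) forces $w\ge2t$ for large $n$.

\emph{Part (iii).} Put $\lambda_1=\lambda_*-\eta/2$, which exceeds $\lambda>0$. Let
$\tau^2=\lambda_1\sqrt{2/n}$, $s=\sqrt{1+\tau^2}$ and $t=(1-\delta)b_n/2$. Draw
$\xi$ as in Lemma~\ref{lem:spike} with $k=n$, and let
\[
f=st\xi+\tau Z' .
\]
Then $Y/s$ is $t\xi$ plus an independent standard Normal vector. By Anderson's
inequality, conditionally on $\xi$,
\[
\P\{\|\Pi^\perp f\|\le\epsilon_2\}\le
\P\{\tau^2\chi^2_{n-d}(0)\le(\lambda_*-\eta)\sqrt{2n}\}\to0,
\]
because $\tau^2(n-d)\sim\lambda_1\sqrt{2n}$. Hence $f^\star=f$ with probability
tending to one, and $\P\{f\notin B\}\le\alpha+o(1)$.

Suppose that $w<2t-2$ along a subsequence. With probability tending to one,
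$\tau\sn{Z'}\le1$. If in addition $f\in B$ and $W\le w$, then the intervals
$[(L_i-1)/s,(U_i+1)/s]$ contain $t\xi_i$ and are shorter than $2t$. By
Lemma~\ref{lem:spike}(c), $\P\{f\in B,W\le w\}\to0$, and so
$\P\{W\le w\}\le\alpha+o(1)$. By Lemma~\ref{lem:spike}(b), the same bound holds when
$Y\sim N(0,s^2I)$.

On the other hand, the event $\{W\le w\}$ has probability at least $1-\gamma$ when
$Y\sim N(0,I)$. By the Neyman--Pearson lemma, its probability under $N(0,s^2I)$ is
at least
\[
\P\{s^2\chi^2_n(0)\le\chi^2_{\gamma,n}\}\to\Phi(z_\gamma-\lambda_1)=\Phi(\eta/2-z_\alpha)>\alpha .
\]
This is a contradiction, so $w\ge(1-\delta)b_n-2$ for large $n$.

\emph{Part (iv).} Put $t=(1-\delta)\epsilon_\infty$ and $x=(1-2\delta)G$, and suppose
that $w\le2(x+t)$ along a subsequence. Let $f=\theta+t\xi$, where $\theta=n\,\Pi Z'$
and $\xi$ is now a vector of $n$ independent uniform signs. A standard Normal
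variable is a uniform sign times an independent modulus, so Jensen's inequality gives
$\E\sn{\Pi\xi}\le\sqrt{\pi/2}\,G\to0$. Hence
$\sn{\Pi^\perp f}\le\epsilon_\infty$, and $f^\star=f$, with probability tending to one.

Let $\P^0$ be the law under which $Y=\theta+Z$. Formula \eqref{eq:chi} with $p=1$,
together with $nt^4\to0$, shows that the laws of $(\theta,Y)$ under $\P$ and $\P^0$
are at total variation distance $o(1)$. Since $\theta\in\cF$, the event
$E=\{f\in B,W\le w\}$ satisfies \eqref{eq:key}.

Let $\hat f$ be the midpoint of the band, set to zero if $W=\infty$, and let
$D=\theta-\hat f$. On $E$ we have $|D_i+t\xi_i|\le x+t$ for all $i$. This implies
that $\sn D\le x+2t$, and that $\xi_i=-{\rm sign}(D_i)$ whenever $|D_i|>x$. Given
$(\theta,Y)$ and any auxiliary randomness, the $\xi_i$ are independent with odds
$\exp\{2t(Y_i-\theta_i)\}$. With probability tending to one,
$t\sn{Y-\theta}\le1/2$, and then each sign has conditional probability at most $3/4$.
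Thus, for every fixed integer $k\ge1$,
\[
\P(E)\le(3/4)^k+\P(E')+o(1),
\]
where $E'$ is the event that $\sn D\le x+2t$ and at most $k$ of the $|D_i|$ exceed $x$.

Since $t=O(G)$, we can fix $\ell\ge k$ with $2tk/\ell\le\delta G$. Let $N(v)$ be the
average of the $\ell$ largest $|v_i|$, which is a norm. On $E'$ we have
$N(D)\le x+2tk/\ell\le(1-\delta)G$. Passing to $\P^0$ and using
Lemmas~\ref{lem:post} and~\ref{lem:peaks},
\[
\P(E')\le\P\{N(\Pi Z)\le(1-\delta/2)G\}+o(1)\to0 .
\]
So $1-\alpha-\gamma\le(3/4)^k$ for every $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
For (i), use Lemma~\ref{lem:reflect} with $A=I$ and $\tilde A=\Pi$. The rows of
$\Pi^\perp$ have norm at most one. For $f\in\cF$ we have $\Pi^\perp Y=\Pi^\perp Z$,
and $\P\{\sn{\Pi^\perp Z}>z_{\gamma/2n}\}\le\gamma$ by the union bound.

For (ii), the band $Y\pm z_{\delta/2n}$ misses $f$ with probability at most $\delta$.
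If $\|\Pi^\perp f\|>\epsilon_2$, the test accepts with probability at most
$\alpha-\delta$, by \eqref{eq:power} and monotonicity in the noncentrality. The total
error is then at most $\alpha$. If $\|\Pi^\perp f\|\le\epsilon_2$ and
$\sn{\Pi Z}\le q_\delta$, the band $\Pi Y\pm(q_\delta+\epsilon_\infty)$ contains
$\Pi f$, and it contains $f$ when $\sn{\Pi^\perp f}\le\epsilon_\infty$. So it contains
$f^\star$, and the total error is at most $2\delta\le\alpha$. On $\cF$ the test
accepts with probability $1-\gamma$, which gives \eqref{eq:width}.

Finally, $n\epsilon_2^2=\lambda\sqrt{2n}$. If $d=o(n)$ and $\lambda\ge\lambda_*+\eta$,
monotonicity and the central limit theorem bound the left side of \eqref{eq:power} by
$\Phi(z_\gamma-\lambda_*-\eta)+o(1)=\alpha-2\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (b).} The lower bound follows from Theorem~\ref{thm:low}(i)--(iii) and
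Lemma~\ref{lem:G}. For the upper bound, use the reflection band when $a=b_n/2$, noting
that $z_{\gamma/2n}\sim b_n$. Otherwise $\lambda\ge\lambda_*+\eta$ and
$a=\epsilon_\infty$, and we use the pretest band. In both cases Lemma~\ref{lem:G}
bounds the quantile by $G+C\Omega$.

\emph{Part (c).} Under either of the first two conditions, the two sides of (b) are
asymptotically equal, since $\Omega=O(G)$. Under the third, pass to a subsequence on
which $a/G$ either tends to infinity or is bounded. The former case is the first
condition. In the latter, $a\to0$, so $a=\epsilon_\infty$ and
Theorem~\ref{thm:low}(iv) matches the upper bound in (b).

\emph{Part (a).} If the claim fails, there is a sequence of problems along which
$\wopt/(G+a)$ tends to zero or to infinity. Passing to a subsequence, either $d/n\to0$
or $d/n$ is bounded away from zero. In both cases $\wopt\ge cG$, by
Theorem~\ref{thm:low}(i) and Lemma~\ref{lem:G}. In the first case $n\to\infty$, and (b)
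gives $a\le\wopt\le C(G+a)$ for large $n$. In the second, Lemma~\ref{lem:G} gives
$G\ge cb_n\ge ca$ along the subsequence, and the reflection band gives
$\wopt\le C(b_n+G)\le CG$. Either way the ratio is bounded above and below, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nestlow}]
Let $f=R\,\Pi_jZ'$. Levels $l\ge j$ supply no surrogate, since $\Pi_l^\perp f=0$. As
$R\to\infty$, with probability tending to one, $\|\Pi_l^\perp f\|>\epsilon_{2,l}$ for
all $l<j$, and then $F^\star(f)=\{f\}$. The proof of Theorem~\ref{thm:low}(i) now gives
$w\ge2q_{j,\alpha+\gamma}$.

Next let $t=\min\{\epsilon_{\infty,j},b_n\}/13$. Choose $f_0\in\cF_j$ with
$\|\Pi_l^\perp f_0\|>t+\epsilon_{2,l}$ for all $l<j$. Let $f=f_0+t\xi$, with $\xi$ as
in Lemma~\ref{lem:spike} for $k=n$ and $\delta=1/2$. Since $\|t\xi\|\le t$, levels
below $j$ supply no surrogate. Apply Lemma~\ref{lem:sparse} with $M=1$ to all rows of
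all the $\Pi_l$, of which there are at most $n^2$. With probability at least $1-3/n$,
\[
\sn{\Pi_l^\perp f}=t\sn{\Pi_l^\perp\xi}\le13t\le\epsilon_{\infty,l}
\quad\text{for all }j\le l\le m,
\]
and then $F^\star(f)=\{f\}$. As before, \eqref{eq:key} and Lemma~\ref{lem:spike} give
$w\ge2t$ for $n\ge n_0(\alpha,\gamma)$. For $n<n_0$, Lemma~\ref{lem:G} gives
$q_{j,\alpha+\gamma}\ge c(\alpha,\gamma)b_n$, so the first bound suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nestup}]
The vector $\Pi_{j+1}Z$ is $\Pi_jZ$ plus an independent vector. By Anderson's
inequality, $q_{j,\alpha/3}$ is nondecreasing in $j$, and hence
$H_1\le\dots\le H_m$. Discarding levels only shrinks $F^\star(f)$, and it ensures that
$W\le2H_{m+1}$ always. We may therefore assume that $H_m\le H_{m+1}$.

Let $D_j=|\Pi_j^\perp f|^2$, which is nonincreasing in $j$, with $D_{m+1}=0$. Then
\[
S_j-D_j=\bigl\{|\Pi_j^\perp Z|^2-(n-d_j)\bigr\}+2(\Pi_j^\perp f)^TZ .
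\]
The terms in braces are partial sums of one sequence of at most $n$ independent
centered variables of variance $2$. By Kolmogorov's inequality, they are all at most
$u/2$ in absolute value, except with probability $8K^{-2}$. The variables
$(\Pi_j^\perp f)^TZ$ have the joint law of a standard Brownian motion at the times
$D_j$. The absolute value of a Brownian motion crosses the line $s\mapsto(u+s)/4$ with
probability at most $2e^{-u/8}$. So the event
\[
E=\{|S_j-D_j|\le u+D_j/2\text{ for all }j\le m\}
\]
has probability at least $1-\min\{\alpha/3,\gamma\}$. On $E$,
\[
S_j\le u\ \Rightarrow\ D_j\le4u,\qquad
S_j\le7u\ \Rightarrow\ D_j\le16u,\qquad
S_j>7u\ \Rightarrow\ D_j>4u .
\]

Define the nonrandom index $j_0=\min\{j\le m+1:D_j\le4u\}$. Suppose that $E$ occurs. If
$\hat J=\nu$, then $D_{\hat J}\le16u$. If $\hat J=\nu+1$, then $D_{\nu+1}\le4u$, and
either $\nu=0$ or $D_\nu>4u$; hence $\hat J=j_0$. In both cases, either $\hat J=m+1$ or
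$\|\Pi_{\hat J}^\perp f\|\le\epsilon_{2,\hat J}$. As in the proof of
Theorem~\ref{thm:up}(ii), the band then meets $F^\star(f)$ provided that
$\sn{\Pi_{\hat J}Z}\le q_{\hat J,\alpha/3}$. The probability of noncoverage is thus at most
\[
\P(E^c)+\P\{\sn{\Pi_{j_0}Z}>q_{j_0,\alpha/3}\}
+\sum_{j=1}^m\P\{\nu=j,\ \sn{\Pi_jZ}>q_{j,\alpha/3}\}.
\]
The event $\{\nu=j\}$ depends only on $S_j,\dots,S_m$. These are functions of
$\Pi_j^\perp Y$, which is independent of $\Pi_jZ$. So the sum equals
$(\alpha/3)\P\{\nu\ge1\}$, and the whole expression is at most $\alpha$.

If $f\in\cF_j$, then $D_l=0$ for $l\ge j$. On $E$ this gives $\nu<j$, so that
$\hat J\le j$ and $W\le2H_j$. The comparisons with Theorem~\ref{thm:nestlow} follow from
Lemma~\ref{lem:G} and the bound $H_{m+1}\le z_{\alpha/6n}\le Cb_n$.
\end{proof}

\section{Discussion}

The two tuning parameters of the surrogate play different roles. Outside the critical
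window, $\epsilon_2$ affects the order of the width only through the side of the
boundary on which it falls. Above the boundary, $\epsilon_\infty$ is added to the
half-width until the surrogate stops being useful, at
$\epsilon_\infty=\sigma b_n/2$.

Some questions remain. We have not described the transition inside the window
$|\lambda-\lambda_*|<\eta$, and our proof of Theorem~\ref{thm:main}(a) does not give
explicit constants. When $\Omega=o(G)$ and $a\asymp\sigma G$, but $G$ is not
$o(n^{-1/4})$, part (b) determines the width only within a factor of two. When
$\Omega\asymp G$ and $a=O(\sigma G)$, we obtain only its order. Finally,
Theorem~\ref{thm:holder} is proved for $\beta\le1$. We expect the same halving of the
noise level for larger $\beta$, but we have not proved it.

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric
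convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6, 170--176.

Arlot, S., Blanchard, G. and Roquain, E. (2010). Some nonasymptotic results on resampling
in high dimension, I: Confidence regions. \emph{Ann. Statist.}, 38, 51--82.

Armstrong, T. B. (2021). Adaptation bounds for confidence bands under self-similarity.
\emph{Bernoulli}, 27, 1348--1370.

Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression
models. \emph{Econometrica}, 86, 655--683.

Baraud, Y. (2004). Confidence balls in Gaussian regression. \emph{Ann. Statist.}, 32, 528--551.

Bull, A. D. (2012). Honest adaptive confidence bands and self-similar functions.
\emph{Electron. J. Stat.}, 6, 1490--1516.

Cai, T. T. and Low, M. G. (2004). An adaptation theory for nonparametric confidence
intervals. \emph{Ann. Statist.}, 32, 1805--1840.

Cai, T. T., Low, M. and Ma, Z. (2014). Adaptive confidence bands for nonparametric
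regression functions. \emph{J. Amer. Statist. Assoc.}, 109, 1054--1070.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest,
adaptive confidence bands. \emph{Ann. Statist.}, 42, 1787--1818.

Ding, J., Eldan, R. and Zhai, A. (2015). On multiple peaks and moderate deviations for the
supremum of a Gaussian field. \emph{Ann. Probab.}, 43, 3468--3493.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous
mixtures. \emph{Ann. Statist.}, 32, 962--994.

D\"umbgen, L. (2003). Optimal confidence bands for shape-restricted curves.
\emph{Bernoulli}, 9, 423--449.

Genovese, C. and Wasserman, L. (2008). Adaptive confidence bands. \emph{Ann. Statist.}, 36,
875--905. arXiv:math/0701513.

Gin\'e, E. and Nickl, R. (2010). Confidence bands in density estimation.
\emph{Ann. Statist.}, 38, 1122--1170.

Hoffmann, M. and Nickl, R. (2011). On adaptive inference and confidence bands.
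\emph{Ann. Statist.}, 39, 2383--2409.

Ingster, Y. and Suslina, I. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under
Gaussian Models.} Springer, New York.

Korostelev, A. P. (1993). An asymptotically minimax regression estimator in the uniform
norm up to exact constant. \emph{Teor. Veroyatnost. i Primenen.}, 38, 875--882.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces.} Springer, Berlin.

Lepski, O. V. and Tsybakov, A. B. (2000). Asymptotically exact nonparametric hypothesis
testing in sup-norm and at a fixed point. \emph{Probab. Theory Related Fields}, 117, 17--48.

Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.}, 25, 2547--2554.

Patschkowski, T. and Rohde, A. (2019). Locally adaptive confidence bands.
\emph{Ann. Statist.}, 47, 349--381.

\endgroup
\end{document}
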